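# Sharp convergence rate of noisy nonlinear integral mappings to the two-dimensional Ginzburg–Landau equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iterations of a local nonlinear map and a diffusion–dispersion integral transform, with noise added on every pass, are a common model of wide-aperture lasers. We determine their continuum limit for two transverse dimensions and δ-correlated noise. If the gain and detuning are shifted by an explicit multiple of $\log(1/h)$, where $h$ is the round-trip time, the iterates converge almost surely to the renormalized stochastic complex Ginzburg–Landau equation. The nonlinear part of the field converges uniformly with order $h^{1-\varepsilon}$. The whole field converges in $\mathcal C^{-\alpha}$ with order $h^{\alpha/2-\varepsilon}$ for $0<\alpha\le2$, and no algorithm using the same noise increments has a better exponent than $\alpha/2$. Without the shift, the field tends weakly to zero. The results hold for arbitrary dispersion and Kerr coefficients and include the implementation on a finite Fourier grid.

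*Nonlocal maps, Fox–Li iteration, Ginzburg–Landau equation, white noise, renormalization, order of convergence.*

## Introduction.

Vortex lattices, spatial solitons and optical turbulence develop in a laser cavity against a background of spontaneous emission. A simulation of these structures has to separate the physical effect of the noise from effects created by the discretization. Okulov [1] proposed to compute them by alternating the Fox–Li propagation integral [2] with a point map of Ikeda [3] or logistic type, adding a random field at each iteration. He argued, from simulations and without error estimates, that such mappings are stable, rapidly convergent schemes equivalent to equations of Ginzburg–Landau type. Here we turn this assertion into a theorem with a sharp rate for space-time white noise, and show that for such noise it fails unless the map is corrected.

In two dimensions the limiting equation requires renormalization. It is solved by the method of Da Prato and Debussche [4]; global solutions were constructed by Trenberth [5] and, for all parameters, by Matsuda [6]. Hairer, Ryser and Weber [7] showed that the unrenormalized real equation with mollified noise has a trivial limit.

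Less is known about time stepping. Jans, Lord and Ptashnyk [8] analysed splitting for the complex equation in one dimension, with function-valued noise and bounded dispersion. For the real two-dimensional equation with white noise, Ma and Zhu [9] obtained Galerkin rates. Ma, Wang and Yang [10] then proved, for a tamed scheme, the temporal order $\alpha/6-\varepsilon$ in $\mathcal C^{-\alpha}$, $\alpha<1/3$. This is below $1/18$, and it is the best temporal order we know of for that equation. In one dimension, where no renormalization is needed, Gerencsér and Singh [11] gained order by using negative norms, and Djurdjevac, Gerencsér and Kremp [12] reached order $1-\varepsilon$ by sampling the stochastic convolution. Gerencsér, Hsu and Steele [13] found the sharp rate for the mollified KPZ equation, leaving discrete approximations to future work.

We reach order $1-\varepsilon$ for a fully discrete approximation of a renormalized equation. As in [11–13], the error in the noise is measured in a much weaker norm than the one needed to solve the equation. Our bounds are almost sure and concern $C^2$ initial data. Those of [10] are moment bounds and allow rough data, and we do not improve on them in these two respects.

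## Modelling of generation in the presence of noise.

Let $\mathbb T^2=\mathbb R^2/\mathbb Z^2$. Fix $T,\sigma>0$, an initial field $u_0\in C^2(\mathbb T^2)$, and $a,\mu,\nu\in\mathbb C$ with
$$a_1=\operatorname{Re}a>0,\qquad \nu_1=\operatorname{Re}\nu>0 .$$
Diffraction $\operatorname{Im}a$ and the Kerr coefficient $\nu_2=\operatorname{Im}\nu$ are arbitrary. Let $\xi$ be complex white noise, with $\mathbb E\,\xi\bar\xi=\delta$ and $\mathbb E\,\xi\xi=0$. Put
$$h=T/N,\quad t_n=nh,\quad \ell=\log(1/h),\quad \Delta W_n=\int_{t_n}^{t_{n+1}}\xi\,dt ,$$
and write $\lfloor t\rfloor=t_n$ for $t\in[t_n,t_{n+1})$. The propagator $K_t=e^{ta\Delta}$ has kernel $G(t,x)$, which we extend by zero to $t\le0$. One pass through the cavity is
$$E_{n+1}=K_h\big[f_h(E_n)+\sigma\Delta W_n\big],\qquad E_0=u_0. \tag{1}$$

Set $\Phi_h(E)=\mu_hE-\nu|E|^2E$, where $\mu_h=O(\ell)$ is specified below. We assume that $f_h$ is continuous and that, for some $B\ge1$,
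$$|f_h(E)-E-h\Phi_h(E)|\le Bh^2(\ell+|E|)^B\qquad\text{for }|E|\le h^{-1/4}. \tag{2}$$
By Taylor's formula, (2) holds for the cubic logistic map $(1+h\mu_h)E(1-h\nu|E|^2)$. It also holds for the Ikeda map with fixed loss $\Lambda>0$ and saturable gain,
$$f_h(E)=E\exp\Big[-\Lambda+\frac{\Lambda+h\operatorname{Re}\mu_h}{1+h\nu_1|E|^2/\Lambda}+ih\big(\operatorname{Im}\mu_h-\nu_2|E|^2\big)\Big].$$

In practice the field is an $M\times M$ array. Let $M$ be odd with $h^{-1/2}\ell\le M\le h^{-1}$. Let $P_M$ be the projection onto the modes $|k|_\infty<M/2$, and $I_M$ trigonometric interpolation on the grid. The grid version of (1) is
$$E_{n+1}=K_h\big[I_Mf_h(E_n)+\sigma P_M\Delta W_n\big],\qquad E_0=P_{M/3}u_0 . \tag{3}$$
The grid values of $P_M\Delta W_n$ are independent complex Gaussians of variance $hM^2$.

The linear responses to the noise in the equation and in the map are
$$Z(t)=\sigma\int_0^tK_{t-s}\,\xi(ds),\qquad Z_n=\sigma\sum_{j<n}K_{t_n-t_j}\Delta W_j .$$
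We write $Z_h(t)=Z_n$ on $[t_n,t_{n+1})$. By Poisson summation, $\|G(t)\|_{L^2}^2=(8\pi a_1t)^{-1}+b(t)$ with $b$ smooth on $[0,T]$. With $\gamma$ denoting Euler's constant, define
$$C_h=\frac{\sigma^2(\ell+\gamma)}{8\pi a_1},\qquad c(t)=\frac{\sigma^2\log t}{8\pi a_1}+\sigma^2\int_0^tb,\qquad c_h(t)=\mathbb E|Z_h(t,x)|^2-C_h . \tag{4}$$
We have $\mathbb E|Z_n|^2=\sigma^2h\sum_{j=1}^n\|G(jh)\|_{L^2}^2$. The asymptotics of the harmonic sum gives $|c_h-c|\lesssim h/t$ for $t\ge h$, and directly $|c_h-c|\lesssim1+\log(h/t)$ for $t<h$. Hence
$$|c_h(t)-c(t)|\lesssim_\theta (h/t)^\theta,\qquad 0<\theta<1. \tag{5}$$

Let $H^{pq}$ and $H_h^{pq}$, for $0\le p\le2$ and $0\le q\le1$, be the Wick products $:\!Z^p\bar Z^q\!:$ and $:\!Z_h^p\bar Z_h^q\!:$. Put
$$X^{11}=H^{11}+c,\qquad X^{21}=H^{21}+2cZ,\qquad X^{pq}=H^{pq}\ \text{ otherwise},$$
and define $X_h^{pq}$ likewise from $H_h^{pq},c_h,Z_h$. Thus $X_h^{11}=|Z_h|^2-C_h$ and $X_h^{21}=(|Z_h|^2-2C_h)Z_h$. Set
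$$F(v,X)=\mu(v+X^{10})-\nu\big(|v|^2v+2|v|^2X^{10}+v^2X^{01}+2vX^{11}+\bar vX^{20}+X^{21}\big).$$
Equivalently, $F=-\nu|v|^2v+\sum_\tau g_\tau(v)X^\tau$, where $\tau=(p,q)$ and each $g_\tau$ is a polynomial in $v,\bar v$ of degree at most two. Expanding the cube gives
$$\Phi_h(Z_h+v)=F(v,X_h)+(\mu_h-\mu-2\nu C_h)(Z_h+v). \tag{6}$$

Following [4], the solution of the renormalized equation
$$\partial_tu=a\Delta u+\mu u-\nu:\!|u|^2u\!:+\,\sigma\xi,\qquad u(0)=u_0,$$
is $u=Z+v$, where
$$v(t)=K_tu_0+\mathcal J[F(v,X)](t),\qquad \mathcal J[\varphi](t)=\int_0^tK_{t-s}\varphi(s)\,ds. \tag{7}$$
The function $c$ appears because the counterterm is constant in time while $Z$ starts from zero. Another choice of the finite part of $C_h$ would only relabel $\mu$.

We denote by $\|\cdot\|_\beta$ the norm of $\mathcal C^\beta$, the closure of smooth functions in the Besov space $B^\beta_{\infty,\infty}$. All three results apply to both (1) and (3).

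**Theorem 1 (convergence).** *Let*
$$\mu_h=\mu+2\nu C_h=\mu+\frac{\nu\sigma^2}{4\pi a_1}\Big(\log\frac1h+\gamma\Big).$$
*For every $\varepsilon>0$ and $0<\alpha\le2$ there are almost surely finite random $C,N_0$ such that, for all $N\ge N_0$,*
$$\max_{n\le N}\big\|(E_n-Z_n)-\big(u(t_n)-Z(t_n)\big)\big\|_{L^\infty}\le Ch^{1-\varepsilon}, \tag{8}$$
$$\max_{n\le N}\|E_n-u(t_n)\|_{-\alpha}\le Ch^{\alpha/2-\varepsilon}. \tag{9}$$

**Theorem 2 (optimality).** *For every $\alpha>0$ there is $c_*>0$ with the following property. If $U_N$ is any measurable function of $\Delta W_0,\dots,\Delta W_{N-1}$, then*
$$\mathbb P\big(\|u(T)-U_N\|_{-\alpha}\ge c_*h^{\alpha/2}\big)\to1\qquad(N\to\infty).$$

**Theorem 3 (collapse without the full shift).** *Let $\mu_h=\mu+2\vartheta\nu C_h$ with $0\le\vartheta<1$; the uncorrected map is $\vartheta=0$. For every $t\in(0,T]$ and $\alpha>0$, the iterate $E_n$ with $t_n=\lfloor t\rfloor$ tends to zero in probability in the Sobolev space $H^{-\alpha}$.*

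We use standard facts on Besov spaces [6, 14, 15]: embeddings, interpolation, duality, and the inequalities
$$\|\varphi\psi\|_{B^{-\beta}_{p,\infty}}\lesssim\|\varphi\|_{B^{\beta'}_{p,\infty}}\|\psi\|_{-\beta}\qquad(\beta'>\beta>0),$$
$$\|K_t\varphi\|_{\beta+\eta}\lesssim t^{-\eta/2}\|\varphi\|_\beta\quad(\eta\ge0),\qquad \|(K_t-1)\varphi\|_{\beta-\eta}\lesssim t^{\eta/2}\|\varphi\|_\beta\quad(0\le\eta\le2).$$
Throughout, $\kappa\in(0,1/100)$ is small and $r=4/\kappa$. With Hölder's inequality in time, these bounds give
$$\|\mathcal J[\varphi](t)\|_{2-2\kappa}+\frac{\|\mathcal J[\varphi](t)-\mathcal J[\varphi](s)\|_{2\kappa}}{|t-s|^{1-2\kappa}}\lesssim\|\varphi\|_{L^r(0,T;\mathcal C^{-\kappa})}. \tag{10}$$
They also show that $\mathcal J$ maps $L^r(0,T;\mathcal C^{-1})$ into $L^\infty(0,T;\mathcal C^{2\kappa})$.

## Modelling of the fluctuating field.

Put $\Theta_h(t)=1+\sum_\tau\big(\|X^\tau(t)\|_{-\kappa}+\|X_h^\tau(t)\|_{-\kappa}\big)$.

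**Lemma 1.** *For $\varepsilon>0$ and $0<\alpha\le2$ there is an almost surely finite $C$ such that, for all large $N$:*

(a) $\|\Theta_h\|_{L^r(0,T)}\le C$;

(b) $\sup_{t\le T}\|\mathcal J[X_h^\tau-X^\tau](t)\|_{3\kappa}\le Ch^{1-2\kappa}$ *for each* $\tau$;

(c) $\max_n\|Z_n\|_{L^\infty}\le Ch^{-\varepsilon}$;

(d) $\max_n\|Z_n-Z(t_n)\|_{-\alpha}\le Ch^{\alpha/2-\varepsilon}$.

*Proof.* We use two facts repeatedly. First, all moments of a polynomial of degree at most three in Gaussian variables are controlled by its second moment [16]. Second, if $\|A_N\|_{L^m(\Omega)}\lesssim_mh^\beta$ for all $m$, then $|A_N|\le C(\omega)h^{\beta-\varepsilon}$ by the Borel–Cantelli lemma. The same holds for the maximum of $N$ such variables.

*Kernels.* For $z=(t,x)$ let $\rho(z)=|t|^{1/2}+|x|$, so that space-time has homogeneous dimension four. The Gaussian form of $G$ gives $|G|\lesssim\rho^{-2}$ and $|\partial_tG|\lesssim\rho^{-4}$. The kernel of $Z_h/\sigma$ is $G_h(z,w)=G(\lfloor t\rfloor-\lfloor s\rfloor,x-y)$, where $w=(s,y)$. We claim that
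$$|G_h(z,w)|\lesssim\rho(z-w)^{-2},\qquad |G_h(z,w)-G(z-w)|\lesssim h^\theta\rho(z-w)^{-2-2\theta},\quad0\le\theta\le1. \tag{11}$$
If $G_h\ne0$, then $0<t-s\le2(\lfloor t\rfloor-\lfloor s\rfloor)$, which gives the first bound. The second follows from the first when $\rho\le4\sqrt h$. When $\rho>4\sqrt h$, the two time arguments differ by less than $h$, and the mean value theorem gives the bound $h\rho^{-4}$.

*Covariances.* Write $Z_\circ=Z$ and $Q_{ij}(z,z')=\mathbb E\,Z_i(z)\overline{Z_j(z')}$ for $i,j\in\{\circ,h\}$. On a bounded time interval,
$$\rho^{-\beta_1}*\rho^{-\beta_2}\lesssim\rho^{4-\beta_1-\beta_2}\qquad\text{if }\beta_1,\beta_2<4<\beta_1+\beta_2 ;$$
compare [17, Lemma 10.14]. Define
$$d_1=Q_{h\circ}-Q_{\circ\circ},\qquad d_2=Q_{\circ h}-Q_{\circ\circ},\qquad d_{12}=Q_{hh}-Q_{h\circ}-Q_{\circ h}+Q_{\circ\circ}.$$
The kernel difference in (11) enters $d_1,d_2$ once and $d_{12}$ twice. Hence, for $\eta>0$, $0<\theta<1$ and $\rho=\rho(z-z')$,
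$$|Q_{ij}|\lesssim\rho^{-\eta},\qquad|d_1|+|d_2|\lesssim h^\theta\rho^{-2\theta},\qquad|d_{12}|\lesssim h^{2\theta}\rho^{-4\theta}.$$

Let $D^{pq}=H_h^{pq}-H^{pq}$ and $\Psi(Q)=p!\,q!\,Q^p\bar Q^q$. By Wick's theorem, the covariance kernel of $D^{pq}$ is
$$R=\Psi(Q_{hh})-\Psi(Q_{h\circ})-\Psi(Q_{\circ h})+\Psi(Q_{\circ\circ}).$$
Here $Q_{hh}=Q_{\circ\circ}+d_1+d_2+d_{12}$. Removing $d_{12}$ from the first term leaves a mixed second difference of $\Psi$ with increments $d_1,d_2$. Therefore $|R|\lesssim(1+\max|Q_{ij}|)^2(|d_{12}|+|d_1||d_2|)$. After renaming $\eta$,
$$|R(z,z')|\lesssim h^{2\theta}\rho(z-z')^{-4\theta-\eta}. \tag{12}$$
Apart from the terms $D^{pq}$, the differences $X_h^\tau-X^\tau$ contain only
$$c_h-c,\qquad 2cD^{10},\qquad 2(c_h-c)Z_h. \tag{13}$$

*Proof of (a).* Take $\theta,\eta<\kappa/8$. At equal times, (12) shows that the $j$-th Littlewood–Paley block of $D^{pq}(t)$ has pointwise variance $\lesssim h^{2\theta}2^{j(4\theta+\eta)}$. Since $B^{-\kappa/2}_{m,m}\subset\mathcal C^{-\kappa}$ for $m\ge r$, the $L^m(\Omega)$ norm of $\|D^{pq}(t)\|_{-\kappa}$ is $O(h^\theta)$. In the same way, the moments of $\|Z_h(t)\|_{-\kappa}$ are bounded.

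By (5) and (13), the $L^m(\Omega)$ norm of $\|X_h^\tau(t)-X^\tau(t)\|_{-\kappa}$ is then $O((h/t)^\theta)$. As $\theta r<1$, Minkowski's inequality and Borel–Cantelli give $X_h^\tau\to X^\tau$ in $L^r(0,T;\mathcal C^{-\kappa})$ almost surely. Each $X_h^\tau$ belongs to this space, so (a) follows.

*Proof of (b).* Now take $\theta$ close to $1$ and $\eta$ with $4\theta+\eta<4$. Then $\rho^{-4\theta-\eta}\in L^{p_2}$ for some $p_2>1$. Define $p_1<2$ by $2/p_1+1/p_2=2$. The kernel $G$ lies in every $L^p$ with $p<2$, and $c$ lies in every $L^p$ with $p<\infty$. For $\chi\in\{1,c\}$, Young's inequality and (12) therefore give
$$\mathbb E|\mathcal J[\chi D^{pq}](z)|^2\lesssim h^{2\theta}\|G(z-\cdot)\chi\|_{L^{p_1}}^2\|\rho^{-4\theta-\eta}\|_{L^{p_2}}\lesssim h^{2\theta}.$$
The remaining terms in (13) contribute $O(h^\theta\ell^{1/2})$ in $L^2(\Omega)$. This follows from (5), $\|G(t)\|_{L^1}\lesssim1$ and $\mathbb E|Z_h|^2\lesssim\ell$.

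Thus $Y=\mathcal J[X_h^\tau-X^\tau]$ satisfies $\|Y\|_{L^m([0,T]\times\mathbb T^2)}\le Ch^\theta$ almost surely, for all $m<\infty$ and $\theta<1$. By (a) and (10), $Y$ is Hölder continuous in $(t,x)$ uniformly in $h$. Interpolation with $m$ large gives $\|Y\|_{L^\infty}\le Ch^\theta$ for every $\theta<1$. Finally, interpolate this with the bound on $\|Y(t)\|_{2-2\kappa}$ from (10). Since $3\kappa/(2-2\kappa)<2\kappa$, we obtain (b).

*Proof of (c).* Combine $\mathbb E|Z_n|^2\lesssim\ell$ and $\mathbb E|\nabla Z_n|^2\lesssim h^{-1}$ with the inequality $\|\varphi\|_{L^\infty}\lesssim\|\varphi\|_{L^m}^{1-2/m}\|\varphi\|_{W^{1,m}}^{2/m}$, and take $m$ large.

*Proof of (d).* Put $\lambda_k=4\pi^2a|k|^2$. The Fourier coefficients of $Z_n-Z(t_n)$ are independent. The zero mode vanishes, and mode $k\neq0$ has variance
$$\sigma^2\int_0^{t_n}\big|e^{-\lambda_k(t_n-s)}\big|^2\,\big|e^{-\lambda_k(s-\lfloor s\rfloor)}-1\big|^2ds\lesssim\frac{\min(1,h^2|k|^4)}{|k|^2}\le h^\beta|k|^{2\beta-2}$$
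for $0<\beta\le2$. The $j$-th block therefore has variance $\lesssim h^\beta2^{2\beta j}$. Take $\beta<\alpha$ close to $\alpha$ and use Besov embedding as in (a). ∎

## Stability of the limiting field.

Global solvability is due to Matsuda [6]. We include a short proof in the norms needed here; its energy step follows [6, 15]. From now on we work on a fixed realization for which Lemma 1 holds, and constants may depend on it.

**Lemma 2.** *For small $\kappa$, equation (7) has a unique solution in $C([0,T];\mathcal C^{2\kappa})$. It satisfies*
$$v\in C([0,T];\mathcal C^{2-2\kappa}),\qquad\partial_tv\in L^r(0,T;\mathcal C^{-2\kappa}),\qquad\|v(t)-v(s)\|_{2\kappa}\lesssim|t-s|^{1-2\kappa}. \tag{14}$$

*Proof.* Let $\Theta=1+\sum_\tau\|X^\tau\|_{-\kappa}\in L^r(0,T)$. On bounded subsets of $\mathcal C^{2\kappa}$, the map $v\mapsto F(v,X)\in\mathcal C^{-\kappa}$ has size and Lipschitz constant $O(\Theta)$. Contraction gives a unique local solution, which continues while $\|v\|_{2\kappa}$ stays bounded. By (10) it satisfies (14) on compact subintervals of its lifetime. It remains to bound $\|v\|_{2\kappa}$.

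Choose $p=2+a_1/(2|a|)$, and take $\kappa$ so small that $2/p+2\kappa<1$. Write $\langle v\rangle=(1+|v|^2)^{1/2}$ and
$$\mathcal D=\int\big(\langle v\rangle^{p+2}+\langle v\rangle^{p-2}|\nabla v|^2\big).$$
Test the equation with $\langle v\rangle^{p-2}\bar v$ and take real parts. Since $a_1-(p-2)|a|=a_1/2$, the Laplacian and the cubic term together contribute at most $C-c_0\mathcal D$, with $c_0>0$.

The other terms pair $X^\tau$ with $\varphi_\tau=g_\tau(v)\langle v\rangle^{p-2}\bar v$. We have
$$\|\varphi_\tau\|_{L^1}\lesssim\mathcal D^{\frac{p+1}{p+2}},\qquad\|\nabla\varphi_\tau\|_{L^1}\lesssim\int\langle v\rangle^p|\nabla v|\lesssim\mathcal D .$$
Interpolation gives $\|\varphi_\tau\|_{B^\kappa_{1,1}}\lesssim\mathcal D^{1-(1-\kappa)/(p+2)}$. By duality and Young's inequality,
$$\frac d{dt}\int\langle v\rangle^p\lesssim\Theta^{(p+2)/(1-\kappa)} .$$
The exponent is less than $r$, so $\|v(t)\|_{L^p}$ is bounded.

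Consequently $\||v|^2v\|_{L^{p/2}}\lesssim\|v\|_{2\kappa}$. The description of Besov norms by finite differences also gives $\|g_\tau(v)\|_{B^{2\kappa}_{p,\infty}}\lesssim1+\|v\|_{2\kappa}$. Using $L^{p/2}\subset\mathcal C^{-4/p}$ and $B^{-\kappa}_{p,\infty}\subset\mathcal C^{-\kappa-2/p}$ in (7), we get
$$\|v(t)\|_{2\kappa}\lesssim1+\int_0^t(t-s)^{-2/p-\kappa}\,\Theta(s)\big(1+\|v(s)\|_{2\kappa}\big)\,ds .$$
Since $2/p+\kappa+1/r<1$, Hölder's and Gronwall's inequalities give the required bound. ∎

The errors $X_h^\tau-X^\tau$ are of order $h^{1-2\kappa}$ only after integration against the propagator. The next lemma shows that this smallness survives multiplication by functions of $v$.

**Lemma 3.** *Let $g$ be a polynomial in $v,\bar v$, let $D\in L^r(0,T;\mathcal C^{-\kappa})$, and put $Y=\mathcal J[D]$. Then*
$$\sup_t\|\mathcal J[g(v)D](t)\|_{2\kappa}\le C\sup_t\|Y(t)\|_{3\kappa},$$
*with $C$ independent of $D$.*

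*Proof.* Put $\psi=g(v)$. Both $\psi$ and $Y$ have the first two properties in (14). This regularity justifies the chain and product rules by spatial mollification. We obtain
$$(\partial_t-a\Delta)(\psi Y)=\psi D+Y(\partial_t\psi+a\Delta\psi)-2a\operatorname{div}(Y\nabla\psi).$$
As $Y(0)=0$,
$$\mathcal J[\psi D]=\psi Y-\mathcal J\big[Y(\partial_t\psi+a\Delta\psi)\big]+2a\,\mathcal J\big[\operatorname{div}(Y\nabla\psi)\big].$$
Here $\partial_t\psi+a\Delta\psi\in L^r(0,T;\mathcal C^{-2\kappa})$, which can be multiplied by $Y\in\mathcal C^{3\kappa}$, and $\nabla\psi$ is bounded. Both arguments of $\mathcal J$ on the right are thus bounded in $L^r(0,T;\mathcal C^{-1})$ by $C\sup_t\|Y\|_{3\kappa}$. The term $\psi Y$ obeys the same bound in $\mathcal C^{2\kappa}$. ∎

## Convergence of the iterations.

Define the defect $R_n$ of either mapping by
$$E_{n+1}=K_h\big[E_n+h\Phi_h(E_n)+\sigma\Delta W_n\big]+R_n. \tag{15}$$

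**Lemma 4.** *Let $\delta=\kappa/(2B)$. If $\|E_j\|_{L^\infty}\le h^{-\delta}$ for all $j\le n$, then $\|R_n\|_{L^\infty}\le Ch^{2-\kappa}$. Also $\|E_0-u_0\|_{2\kappa}\le Ch^{1-2\kappa}$.*

*Proof.* For (1) this is immediate from (2). For (3) we have $I_ME_n=E_n$, so
$$R_n=K_hI_M\big[f_h(E_n)-E_n-h\Phi_h(E_n)\big]+hK_h(I_M-1)\Phi_h(E_n)-\sigma K_h(1-P_M)\Delta W_n .$$
The operators $I_M,P_M,P_{M/3}$ have norm $O(\ell^2)$ on continuous functions. By (2), the first term is $O(h^{2-\kappa})$.

The Fourier coefficients of $I_M\varphi$ are bounded by $\|\varphi\|_{L^\infty}$. By the Brownian maximal inequality and Borel–Cantelli, those of $\Delta W_n$ are almost surely at most $C(1+|k|)$, uniformly in $n$ and $N$. For $|k|_\infty\ge M/6$, the operator $K_h$ damps mode $k$ by $e^{-4\pi^2a_1h|k|^2}$, where $h|k|^2\ge\ell^2/36$.

It follows that the third term and $(1-P_{M/3})E_n$ are smaller than every power of $h$ in $L^\infty$. Since $(I_M-1)\Phi_h(P_{M/3}E_n)=0$, the second term is also smaller than every power of $h$. Finally, $\|(1-P_{M/3})u_0\|_{2\kappa}\lesssim M^{-2+2\kappa}\ell^2\lesssim h^{1-2\kappa}$. ∎

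*Proof of Theorem 1.* Put $v_n=E_n-Z_n$ and $w_n=v_n-v(t_n)$, and let $v_h(s)=v_j$ on $[t_j,t_{j+1})$. By (6) and (15),
$$v_n=K_{t_n}E_0+\int_0^{t_n}K_{t_n-\lfloor s\rfloor}F\big(v_h(s),X_h(s)\big)\,ds+\sum_{j<n}K_{t_n-t_{j+1}}R_j .$$
The last defect $R_{n-1}$ is not smoothed in this sum. However, the formulas for the defect show that $R_j=K_{h/2}R_j'$, where the proof of Lemma 4 gives the same bound for $R_j'$. Under the hypothesis of that lemma, therefore,
$$\|R_j\|_{2\kappa}\le Ch^{2-2\kappa}. \tag{16}$$

Subtracting (7) gives $w_n=A_0+A_1+A_2+A_3+A_4$, where
$$
\begin{aligned}
A_0&=K_{t_n}(E_0-u_0)+\sum_{j<n}K_{t_n-t_{j+1}}R_j,\\
A_1&=\int_0^{t_n}K_{t_n-\lfloor s\rfloor}\big[F(v_h(s),X_h(s))-F(v(\lfloor s\rfloor),X_h(s))\big]ds,\\
A_2&=\int_0^{t_n}K_{t_n-\lfloor s\rfloor}\big[F(v(\lfloor s\rfloor),X_h(s))-F(v(s),X_h(s))\big]ds,\\
A_3&=\int_0^{t_n}\big(K_{s-\lfloor s\rfloor}-1\big)K_{t_n-s}F(v(s),X_h(s))\,ds,\\
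A_4&=\sum_\tau\mathcal J\big[g_\tau(v)(X_h^\tau-X^\tau)\big](t_n).
\end{aligned}
$$

Assume inductively that $\|w_j\|_{2\kappa}\le1$ for $j<n$. For large $N$, Lemma 1(c) then gives $\|E_j\|_{L^\infty}\le h^{-\delta}$ for $j<n$. Each of $A_0,A_2,A_3,A_4$ is $O(h^{1-2\kappa})$ in $\mathcal C^{2\kappa}$:

- For $A_0$, use Lemma 4 and (16).
- For $A_2$, use the time regularity in (14) and Lemma 1(a).
- For $A_3$, the operator in the integrand maps $\mathcal C^{-\kappa}$ to $\mathcal C^{2\kappa}$ with norm $\lesssim h^{1-2\kappa}(t_n-s)^{-1+\kappa/2}$. This is integrable against $\Theta_h\in L^r$, because $1/r<\kappa/2$.
- For $A_4$, use Lemma 3 and Lemma 1(b).

For the remaining term, the local Lipschitz bound on $F$ and the Cauchy–Schwarz inequality give
$$\|A_1\|_{2\kappa}^2\lesssim\int_0^{t_n}(t_n-s)^{-3\kappa}\Theta_h(s)^2ds\cdot h\sum_{j<n}\|w_j\|_{2\kappa}^2\lesssim h\sum_{j<n}\|w_j\|_{2\kappa}^2 .$$
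Thus
$$\|w_n\|_{2\kappa}^2\le Ch^{2-4\kappa}+Ch\sum_{j<n}\|w_j\|_{2\kappa}^2 ,$$
with $C$ independent of $n$ and $N$. The discrete Gronwall inequality gives $\|w_n\|_{2\kappa}\le C'h^{1-2\kappa}$. For large $N$ this is less than $1$, which closes the induction. Taking $2\kappa\le\varepsilon$ proves (8), and Lemma 1(d) then gives (9). ∎

## Limits of accuracy.

The lower bound uses the conditional variance of the solution given the increments, as in Davie and Gaines [18].

*Proof of Theorem 2.* Let $\Pi$ be the projection onto the modes $h^{-1/2}\le|k|\le2h^{-1/2}$. These meet a bounded number of dyadic blocks, so
$$\|\varphi\|_{-\alpha}\gtrsim h^{\alpha/2}\|\Pi\varphi\|_{L^2}.$$
Since $\|\Pi v(T)\|_{L^2}\to0$ almost surely, it suffices to bound $\|\Pi(Z(T)-U_N)\|_{L^2}$ below by a positive constant, with probability tending to one.

Let $\beta_k$ be the independent complex Brownian motions driving the Fourier modes, and put
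$$\zeta_k=\sigma\int_{T-h}^T\Big(e^{-\lambda_k(T-s)}-\frac1h\int_0^he^{-\lambda_ks'}ds'\Big)d\beta_k(s).$$
The $\zeta_k$ are independent centred Gaussians. They are jointly independent of the increments $\Delta W_j$ and of all the variables $\widehat Z(T,k)-\zeta_k$. Their variances are $\sigma^2h\,\phi(h\lambda_k)$, where
$$\phi(\lambda)=\int_0^1|e^{-\lambda s}|^2ds-\Big|\int_0^1e^{-\lambda s}ds\Big|^2 .$$
The function $\phi$ is continuous, and positive for $\lambda\ne0$. On the chosen modes, $h\lambda_k$ stays in a compact set avoiding zero, and the number of these modes is of order $1/h$. Hence $\sum|\zeta_k|^2$, taken over these modes, has mean bounded below and variance $O(h)$. For some $c_1>0$ it therefore exceeds $c_1$ with probability tending to one.

The coefficient vector of $\Pi(Z(T)-U_N)$ is $(\zeta_k)$ plus an independent shift. By Anderson's inequality [19], shifting a centred Gaussian vector cannot increase its probability of lying in a ball centred at zero. This proves the theorem. ∎

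## Suppression of generation by noise.

Theorem 3 is the counterpart, for complex nonlocal maps, of the triviality theorem in [7].

*Proof of Theorem 3.* Put $\Gamma=2(1-\vartheta)\nu C_h$ and $S=(1-h\Gamma)K_h$. Both $\operatorname{Re}\Gamma$ and $|\Gamma|$ are of order $\ell$. Hence $|1-h\Gamma|\le e^{-c_2h\ell}$ for some $c_2>0$ and all small $h$. For any step function $\varphi$ with value $\varphi_j$ on $[t_j,t_{j+1})$,
$$\Big\|h\sum_{j<n}S^{n-1-j}K_h\varphi_j\Big\|_{2\kappa}\lesssim\int_0^{t_n}\frac{e^{-c_2\ell(t_n-s)}}{(t_n-s)^{3\kappa/2}}\|\varphi(s)\|_{-\kappa}\,ds\lesssim\ell^{-1+2\kappa}\|\varphi\|_{L^r(0,T;\mathcal C^{-\kappa})}. \tag{17}$$

Define $\tilde Z_{n+1}=S\tilde Z_n+\sigma K_h\Delta W_n$ with $\tilde Z_0=0$, and let $V_n=\tilde Z_n-Z_n$. Then $V_{n+1}=SV_n-h\Gamma K_hZ_n$. By (17) and Lemma 1(a), $\|V_n\|_{2\kappa}\lesssim\ell^{2\kappa}$.

By (6) and (15), the remainder $y_n=E_n-\tilde Z_n$ satisfies
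$$y_{n+1}=Sy_n+hK_hF\big(V_n+y_n,X_h(t_n)\big)+R_n,\qquad y_0=E_0 .$$
Let $L$ bound $\|S^nE_0\|_{2\kappa}$ for all $n\le N$ and all large $N$. Suppose that $\|y_j\|_{2\kappa}\le L+1$ for $j<n$. Then the term $F$ is $O(\ell^{6\kappa}\Theta_h)$ in $\mathcal C^{-\kappa}$, and (16) applies by Lemma 1(c). By (17),
$$\|y_n-S^nE_0\|_{2\kappa}\lesssim\ell^{-1+8\kappa}+h^{1-2\kappa}\to0 .$$
This closes the induction for large $N$. For $t_n=\lfloor t\rfloor$ we have $\|S^nE_0\|_{2\kappa}\lesssim e^{-c_2\ell t_n}\to0$. Thus $y_n\to0$ uniformly, almost surely.

Finally, summing a geometric series shows that mode $k$ of $\tilde Z_n$ has variance $\lesssim(\ell+|k|^2)^{-1}$. By dominated convergence,
$$\mathbb E\|\tilde Z_n\|_{H^{-\alpha}}^2\lesssim\sum_k\frac{(1+|k|)^{-2\alpha}}{\ell+|k|^2}\to0 .$$
Hence $E_n=\tilde Z_n+y_n\to0$ in probability in $H^{-\alpha}$. ∎

## Conclusion.

With δ-correlated noise, a nonlinear integral mapping is equivalent to the two-dimensional Ginzburg–Landau equation once its gain and detuning are shifted by the real and imaginary parts of $\nu\sigma^2(\log(1/h)+\gamma)/(4\pi\operatorname{Re}a)$. The limit is the same for every point map satisfying (2). The scheme needs no taming or implicit step, its nonlinear part converges with almost first order, and the exponent for the whole field is optimal. A grid with about $h^{-1/2}\log(1/h)$ points per side suffices. If the shift is omitted, every fixed spatial harmonic, including those forming a vortex lattice or a soliton, disappears as the step is refined.

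The results concern finite time intervals and a cavity with spatial filtering, $\operatorname{Re}a>0$. They do not cover the purely diffractive kernel or the separate equation for the population inversion used in [1]. Moment bounds for the error are not proved here.
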